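# A short proof of the large deviation principle for Wigner matrices without Gaussian tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave and Caputo proved a large deviation principle (LDP) with speed $n^{1+\alpha/2}$ for the spectral measure of a Wigner matrix whose entries have tails $e^{-at^\alpha}$, $0<\alpha<2$. We give a short elementary proof of their theorem in full generality. It uses one truncation, concentration for the Hamming distance, and Chebyshev's inequality. The same proof works under a weaker hypothesis, which does not require the modulus and phase of a large entry to be independent. We also prove two statements about the rate function that Bordenave and Caputo conjectured for $\alpha\le1$.

## 1. Introduction

Let $X$ be an $n\times n$ Hermitian matrix with independent entries $(X_{ij})_{i\le j}$. The diagonal entries are copies of a real variable $X_{11}$. The entries above the diagonal are copies of a complex variable $X_{12}$ with $\mathbb E|X_{12}-\mathbb EX_{12}|^2=1$. The two laws do not depend on $n$ and need not be centered.

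Write $\mu_A$ for the empirical spectral measure of a Hermitian matrix $A$, $\sigma$ for the semicircle law on $[-2,2]$, and $\boxplus$ for free convolution. The space $\mathcal P(\mathbb R)$ carries the weak topology. Fix $\alpha\in(0,2)$ and put $v_n=n^{1+\alpha/2}$.

For $a\in(0,\infty]$, a random variable $\xi$ is in the class $\mathcal S_\alpha(a)$ if $-t^{-\alpha}\log\mathbb P(|\xi|\ge t)\to a$ and, when $a<\infty$, there are $t_0>0$ and a probability measure $\vartheta$ on the unit circle such that
$$\mathbb P(\xi/|\xi|\in\cdot\,,\ |\xi|\ge t)=\vartheta(\cdot)\,\mathbb P(|\xi|\ge t)\qquad(t\ge t_0).$$

**Theorem 1** (Bordenave–Caputo [4, Theorem 1.1]). *Let $X_{12}\in\mathcal S_\alpha(a)$ and $X_{11}\in\mathcal S_\alpha(b)$, with $a,b\in(0,\infty]$. There is a good rate function $\Phi$ on $\mathcal P(\mathbb R)$ such that $\mu_{X/\sqrt n}$ satisfies the LDP with speed $v_n$ and good rate function*
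$$J(\mu)=\begin{cases}\Phi(\nu)&\text{if }\mu=\sigma\boxplus\nu\text{ for some }\nu\in\mathcal P(\mathbb R),\\ \infty&\text{otherwise.}\end{cases}$$

### The statement we prove

We only use an LDP for a single entry. Consider a function $c:\mathbb C\to[0,\infty]$ with $c(0)=0$, $c(sx)=s^\alpha c(x)$ for $s>0$, and $c(x)\ge\gamma|x|^\alpha$ for some $\gamma>0$. Say that $\xi$ has **tail cost** $c$ if, for all closed $F$ and open $U$ in $\mathbb C$,
$$\limsup_{t\to\infty}\frac{\log\mathbb P(\xi/t\in F)}{t^\alpha}\le-\inf_Fc,\qquad \liminf_{t\to\infty}\frac{\log\mathbb P(\xi/t\in U)}{t^\alpha}\ge-\inf_Uc.\tag{1}$$
Such a variable has moments of all orders. If it is real, then $c=\infty$ off $\mathbb R$.

Suppose $X_{ij}$ has tail cost $c_{ij}$ for $i\le j$. There are only two such functions, and we use the same $\gamma$ for both. For a Hermitian matrix $H$ of any size $q$, and for $r>0$, define
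$$I(H)=\frac1q\sum_{i\le j}c_{ij}(H_{ij}),\qquad K_r=\overline{\{\mu_H: I(H)\le r\}},\qquad \Phi(\nu)=\inf\{r>0:\nu\in K_r\}.\tag{2}$$
In the definition of $K_r$, matrices of all sizes are allowed.

**Theorem 2.** *If $X_{11}$ and $X_{12}$ have tail costs, then the conclusion of Theorem 1 holds with $\Phi$ given by (2).*

Every variable in $\mathcal S_\alpha(a)$ has a tail cost (Lemma 3), so Theorem 2 contains Theorem 1. By uniqueness of rate functions, (2) is then the function $\Phi$ of [4].

### Previous proofs

To my knowledge, [4] contains the only previous proof of Theorem 1 in full generality. It first compares $\mu_{X/\sqrt n}$ with $\sigma\boxplus\mu_C$, where $C$ is a sparse matrix of large entries. It then derives the LDP for $\mu_C$ from an LDP for random rooted networks.

Augeri [2] gave a second proof, without networks, for entries with densities proportional to $e^{-b|x|^\alpha}$ on the diagonal and $e^{-a_1|\operatorname{Re}x|^\alpha-a_2|\operatorname{Im}x|^\alpha}$ off it. That proof uses sharp inf-convolution inequalities for these laws, chaining, and the uniform freeness theorem of [4]. By Laplace's method these laws have tail costs, so Theorem 2 covers them too. Groux [7] adapted the method of [4] to sample covariance matrices.

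### What is new

We keep the comparison with $\sigma\boxplus\mu_C$ and simplify both halves of the argument.

| In [4] | Here |
|---|---|
| Three cutoffs, with separate estimates for moderate and very large entries | One cutoff |
| Talagrand's inequality, through Guionnet–Zeitouni | Bounded differences for the Hamming distance |
| Freeness by Gaussian integration by parts, a Poincaré inequality and interpolation | One resolvent expansion |
| Rooted networks, sofic measures, a projective topology, spectral measures of infinite networks | Finite matrices and Chebyshev's inequality |

Two observations make this possible. First, changing slightly fewer than $n^2$ small entries hardly moves the spectral measure. So Hamming concentration turns a law of large numbers into a superexponential estimate. Second, with definition (2), the upper bound only requires a tail estimate for one sum of independent variables.

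The weaker hypothesis in Theorem 2 and parts (iii) and (iv) of Theorem 8 for $\alpha\le1$ are also new, to my knowledge.

Several ingredients are borrowed. The Chebyshev estimate, the repetition of diagonal blocks and the moment bound (8) have counterparts in [4]. A finite-matrix formula like (2) appears in [2]. The concentration step is the blowing-up lemma [1, 9]. Lemma 5 is a form of Pastur's deformed semicircle law [10], proved by the resolvent method in the spirit of [8].

### Standard facts used

Let $g_\mu(z)=\int(x-z)^{-1}d\mu(x)$ for $\operatorname{Im}z>0$. Beyond basic analysis and linear algebra, we use only the following.

* **The equation for $\sigma\boxplus\nu$** [3]. For every $\nu\in\mathcal P(\mathbb R)$, $g_{\sigma\boxplus\nu}(z)=g_\nu(z+g_{\sigma\boxplus\nu}(z))$.
* **Efron–Stein** [5, Theorem 3.1]. If $f$ is a square-integrable function of independent variables and $f_k$ does not depend on the $k$th one, then $\mathbb E|f-\mathbb Ef|^2\le\sum_k\mathbb E|f-f_k|^2$.
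* **Bounded differences** [5, Theorem 6.2]. If a real function $f$ of $N$ independent variables changes by at most $1$ when one variable changes, then $\mathbb P(\pm(f-\mathbb Ef)\ge t)\le e^{-2t^2/N}$ for $t\ge0$.
* **Transfer of LDPs** [6, Theorems 4.2.1 and 4.2.13]. An LDP with good rate function $\Phi$ passes through a continuous map $T$, with good rate function $y\mapsto\inf_{T^{-1}(y)}\Phi$. In a metric space it also passes from $\zeta_n$ to $\zeta_n'$ if $v_n^{-1}\log\mathbb P(d(\zeta_n,\zeta'_n)>\delta)\to-\infty$ for every $\delta>0$.

## 2. Three lemmas

**Lemma 3.** *A variable $\xi\in\mathcal S_\alpha(a)$ has the following tail cost: for $x\ne0$, $c(x)=a|x|^\alpha$ if $a<\infty$ and $x/|x|\in\operatorname{supp}\vartheta$, and $c(x)=\infty$ otherwise.*

*Proof.* The bounds (1) are immediate if the set contains $0$, or if $a=\infty$. Assume neither.

For closed $F$, put $s=\inf\{|x|:x\in F,\ c(x)<\infty\}$. For large $t$, the event $\xi/t\in F$ forces $|\xi|\ge t_0$. Almost surely it then forces $c(\xi)<\infty$, and so $|\xi|\ge st$. This gives the upper bound.

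Let $U$ be open and $x\in U$, with $c(x)<\infty$. Then $U$ contains a set $\{y:|x|\le|y|<s,\ y/|y|\in V\}$ with $s>|x|$ and $\vartheta(V)>0$. For large $t$, the probability that $\xi/t$ lies in this set is
$$\vartheta(V)\big[\mathbb P(|\xi|\ge t|x|)-\mathbb P(|\xi|\ge ts)\big]=e^{-(c(x)+o(1))t^\alpha}.\qquad\square$$

From now on we assume only that the entries have tail costs. We use the distance
$$d(\mu,\nu)=\int_2^3|g_\mu(\mathrm iy)-g_\nu(\mathrm iy)|\,dy.$$
It metrizes weak convergence. One direction is dominated convergence. Conversely, if $d(\mu_k,\mu)\to0$, every vague limit point of $(\mu_k)$ has the same Stieltjes transform as $\mu$ on a segment, and so equals $\mu$.

Since $g_\nu$ is $\frac14$-Lipschitz on $\{\operatorname{Im}z\ge2\}$, the equation for $\sigma\boxplus\nu$ gives
$$|h-g_{\sigma\boxplus\nu}(z)|\le\tfrac43\,|h-g_\nu(z+h)|\qquad(\operatorname{Im}z\ge2,\ \operatorname{Im}h\ge0).\tag{3}$$
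Taking $h=g_{\sigma\boxplus\nu_0}(z)$ and letting $\nu\to\nu_0$ shows that $\nu\mapsto\sigma\boxplus\nu$ is continuous. This map is also injective, because $\sigma\boxplus\nu$ determines $g_\nu$ on the open set $\{z+g_{\sigma\boxplus\nu}(z):\operatorname{Im}z>0\}$.

Below, $(e_j)$ is the standard basis, $\|\cdot\|$ is the Euclidean or operator norm, and $\operatorname{tr}=\frac1n\operatorname{Tr}$. Resolvents at $\operatorname{Im}z\ge2$ have norm at most $\frac12$. The next lemma replaces the usual rank and Hoffman–Wielandt inequalities.

**Lemma 4.** *Let $A,B$ be $n\times n$ Hermitian matrices, $D=A-B$, and $0<p\le2$. Then*
$$d(\mu_A,\mu_B)\le\frac{\operatorname{rank}D}n,\qquad d(\mu_A,\mu_B)^2\le\frac1n\sum_{i,j}|D_{ij}|^p.$$

*Proof.* We show that for every orthonormal basis $(u_j)$,
$$d(\mu_A,\mu_B)\le\frac1n\sum_j\min(1,\|Du_j\|).\tag{4}$$
Let $R_A,R_B$ be the resolvents at a point $z$ with $\operatorname{Im}z\ge2$. The matrix $T=R_B-R_A=R_ADR_B$ has norm at most $1$. Put
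$$\Lambda=\{j:\|Du_j\|\le1\},\qquad P=\sum_{j\in\Lambda}u_ju_j^*,$$
and let $Q$ be the orthogonal projection onto the range of $(B-z)P$. Then $Q$ has rank $|\Lambda|$ and $R_BQ=PR_BQ$. Hence
$$|\operatorname{Tr}T|\le|\operatorname{Tr}T(1-Q)|+|\operatorname{Tr}R_ADPR_BQ|\le n-|\Lambda|+\sum_{j\in\Lambda}\|Du_j\|,$$
which gives (4).

For the first claim, take a basis containing a basis of $\ker D$. For the second, take the standard basis and use Cauchy–Schwarz together with $\min(1,\|De_j\|)^2\le\|De_j\|^p\le\sum_i|D_{ij}|^p$. $\square$

**Lemma 5.** *As $n\to\infty$, $\mathbb E\,d(\mu_{X/\sqrt n+M},\sigma\boxplus\mu_M)\to0$ uniformly over deterministic Hermitian $n\times n$ matrices $M$.*

*Proof.* All implied constants depend only on the laws of the entries.

*Centering.* Let $W$ have zero diagonal and $W_{ij}=(X_{ij}-\mathbb EX_{ij})/\sqrt n$ for $i\ne j$. Put $\ell=\lceil\sqrt n\rceil$ and split $\{1,\dots,n\}$ into at most $\ell$ intervals of length at most $\ell$. Write $X/\sqrt n-W=D+D'$, where $D$ consists of the corresponding diagonal blocks. Then $\mathbb E\frac1n\sum|D_{ij}|^2=O(\ell/n)$. The matrix $D'$ is constant on each block, so it has rank at most $\ell$. By Lemma 4, we may replace $X/\sqrt n$ by $W$.

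*Variance.* Fix $z$ with $\operatorname{Im}z\ge2$, and set
$$R=(W+M-z)^{-1},\qquad g=\operatorname{tr}R,\qquad h=\mathbb Eg.$$
For a pair $i<j$, which we omit from the notation, let
$$V=W_{ij}e_ie_j^*+W_{ji}e_je_i^*,\qquad S=(W-V+M-z)^{-1}.$$
Then $S$ is independent of $V$, $R=S-SVR$, and $\mathbb E\|V\|^p=O(n^{-p/2})$ for $p=1,2,3$. Since $V$ has rank at most $2$, the normalized trace of a product containing $V$ is bounded by $2/n$ times the product of the norms. In particular $\mathbb E|g-\operatorname{tr}S|^2=O(n^{-3})$, and Efron–Stein gives
$$\mathbb E|g-h|^2=O(1/n).\tag{5}$$

*Mean.* The matrix $G=(M-z-h)^{-1}$ is deterministic, and $\|G\|\le\frac12$ because $\operatorname{Im}h\ge0$. Let $V'$ be a copy of $V$ independent of $W$. Using $\mathbb EV=0$, the identity $R=S-SVR$, and the fact that $(V,S)$ and $(V',S)$ have the same law, we get
$$\begin{aligned}\mathbb E\operatorname{tr}(GVR)&=-\mathbb E\operatorname{tr}(GVSVR)\\&=-\mathbb E\operatorname{tr}(GVSVS)+O(n^{-5/2})\\&=-\mathbb E\operatorname{tr}(GV'SV'S)+O(n^{-5/2})\\&=-\mathbb E\operatorname{tr}(GV'RV'R)+O(n^{-5/2}).\end{aligned}\tag{6}$$
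Since $\mathbb E|W_{ij}|^2=1/n$ for $i\neq j$, multiplying out gives
$$\sum_{i<j}\mathbb E[V'RV'\mid W]=g\,\mathrm{Id}+\Delta,\qquad\Delta_{ii}=-R_{ii}/n,\qquad\Delta_{ij}=\mathbb E[W_{ij}^2]\,R_{ji}\quad(i\ne j).$$
Thus $|\Delta_{ij}|\le|R_{ji}|/n$ for all $i,j$, and comparing Hilbert–Schmidt norms gives $\|\Delta\|\le n^{-1/2}$. Sum (6) over $i<j$ and use (5):
$$\mathbb E\operatorname{tr}(GWR)=-\mathbb E[g\operatorname{tr}(GR)]+O(n^{-1/2})=-h\,\mathbb E\operatorname{tr}(GR)+O(n^{-1/2}).$$
Since $G-R=G(W+h)R$, this says that $g_{\mu_M}(z+h)-h=O(n^{-1/2})$. By (3) and (5), $\mathbb E|g-g_{\sigma\boxplus\mu_M}(z)|=O(n^{-1/2})$. Integrate over $z=\mathrm iy$, $2\le y\le3$. $\square$

## 3. The large entries determine the spectral measure

Define
$$L=(\log n)^{2/\alpha},\qquad Z_{ij}=X_{ij}\mathbf 1_{\{|X_{ij}|>L\}},\qquad C=Z/\sqrt n.$$
By (1) with $F=\{|x|\ge1\}$,
$$p_n:=\max_{i,j}\mathbb P(Z_{ij}\ne0)\le e^{-(\gamma-o(1))(\log n)^2}.\tag{7}$$
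So $p_n$ decays faster than any power of $n$, and $\mathbb P(Z=0)\to1$.

**Proposition 6.** *For every $\delta>0$, $\ v_n^{-1}\log\mathbb P\big(d(\mu_{X/\sqrt n},\sigma\boxplus\mu_C)>2\delta\big)\to-\infty$.*

*Proof.* Let $Y$ be independent of $Z$, with the law of $X$ conditioned on all its entries having modulus at most $L$. The entries $(Y_{ij})_{i\le j}$ are independent. We may realize $X$ by setting $X_{ij}=Z_{ij}$ where $Z_{ij}\ne0$, and $X_{ij}=Y_{ij}$ elsewhere.

Let $\rho(A,B)=\#\{i\le j:A_{ij}\ne B_{ij}\}$ be the Hamming distance, and put $k=n^2/L^3$. For deterministic Hermitian $M$, consider the compact set of Hermitian matrices
$$\mathcal A_M=\Big\{A:\ \max_{i,j}|A_{ij}|\le L,\ \ d(\mu_{A/\sqrt n+M},\sigma\boxplus\mu_M)\le\delta\Big\}.$$
By Lemma 5 and (7), for all large $n$ and all $M$,
$$\mathbb P(Y\in\mathcal A_M)\ge\mathbb P(X\in\mathcal A_M)\ge\tfrac12.$$
Apply bounded differences to $f=\rho(Y,\mathcal A_M)$, a function of at most $n^2$ independent variables. The lower tail gives $\frac12\le\mathbb P(f=0)\le e^{-2(\mathbb Ef)^2/n^2}$, so $\mathbb Ef\le n$. The upper tail then gives $\mathbb P(f\ge n+k)\le e^{-2k^2/n^2}$. Since $C$ is independent of $Y$,
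$$\mathbb P\big(\rho(Y,\mathcal A_C)\ge n+k\big)\le e^{-2n^2/L^6}.$$

Next, $X-Z$ and $Y$ differ only where $Z$ is nonzero. For large $n$ we therefore have $\mathbb Ee^{\rho(X-Z,Y)}\le(1+2p_n)^{n^2}\le2$, and so
$$\mathbb P\big(\rho(X-Z,Y)\ge k\big)\le2e^{-n^2/L^3}.$$

Both exponents are much larger than $v_n$, because $\alpha<2$. Outside these two events, some $A\in\mathcal A_C$ satisfies $\rho(X-Z,A)\le n+2k\le3k$. The matrix $X-Z-A$ then has at most $6k$ nonzero entries, each of modulus at most $2L$. Lemma 4 with $p=2$ yields
$$d(\mu_{X/\sqrt n},\mu_{A/\sqrt n+C})^2\le\frac{6k\cdot4L^2}{n^2}=\frac{24}L\le\delta^2$$
for large $n$. Since $A\in\mathcal A_C$, the triangle inequality finishes the proof. $\square$

## 4. The LDP for the large entries

**Proposition 7.** *The function $\Phi$ in (2) is a good rate function, and $\mu_C$ satisfies the LDP with speed $v_n$ and rate function $\Phi$.*

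*Proof.* **Compact level sets.** Write $m_\alpha(\nu)=\int|x|^\alpha d\nu$. Let $H$ be Hermitian of size $q$. Jensen's inequality for the spectral measure of $H^2$ at $e_j$ gives $(|H|^\alpha)_{jj}\le((H^2)_{jj})^{\alpha/2}=\|He_j\|^\alpha$. Hence
$$m_\alpha(\mu_H)\le\frac1q\sum_j\|He_j\|^\alpha\le\frac1q\sum_{i,j}|H_{ij}|^\alpha\le\frac2\gamma I(H).\tag{8}$$
By Prokhorov's theorem each $K_r$ is compact. So is $\{\Phi\le r\}=\bigcap_{s>r}K_s$.

**Upper bound.** Let $F\subset\mathcal P(\mathbb R)$ be closed and nonempty. We may assume $\inf_F\Phi>0$. Take $0<r<\inf_F\Phi$. The compact set $K_r$ is disjoint from $F$, so $\delta=d(F,K_r)>0$. Put $\kappa=2r/\delta^2$ and
$$\tilde c_{ij}(x)=\inf_{y\in\mathbb C}\big\{c_{ij}(y)+\kappa|x-y|^\alpha\big\}.$$
This function is finite, $\alpha$-homogeneous, upper semicontinuous, and at most $c_{ij}$.

Suppose that $\frac1n\sum_{i\le j}\tilde c_{ij}(C_{ij})<r$. Then some Hermitian $H$ satisfies
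$$I(H)+\frac\kappa n\sum_{i\le j}|C_{ij}-H_{ij}|^\alpha<r.$$
Thus $\mu_H\in K_r$, and Lemma 4 with $p=\alpha$ gives $d(\mu_C,\mu_H)^2<2r/\kappa=\delta^2$. So $\mu_C\notin F$. By homogeneity and Chebyshev's inequality, for $0<\theta<1$,
$$\mathbb P(\mu_C\in F)\le\mathbb P\Big(\sum_{i\le j}\tilde c_{ij}(Z_{ij})\ge rv_n\Big)\le e^{-\theta rv_n}\prod_{i\le j}\mathbb Ee^{\theta\tilde c_{ij}(Z_{ij})}.\tag{9}$$

The set $\{\tilde c_{ij}\ge1\}$ is closed, and $c_{ij}\ge1$ on it. So (1) gives $\mathbb P(\tilde c_{ij}(X_{ij})\ge t^\alpha)\le e^{-(1-o(1))t^\alpha}$. Hence $\mathbb Ee^{\theta'\tilde c_{ij}(X_{ij})}<\infty$ for any fixed $\theta'\in(\theta,1)$. By Hölder's inequality and (7),
$$\mathbb Ee^{\theta\tilde c_{ij}(Z_{ij})}\le1+\big(\mathbb Ee^{\theta'\tilde c_{ij}(X_{ij})}\big)^{\theta/\theta'}p_n^{1-\theta/\theta'}=1+o(n^{-2}).$$
The product in (9) therefore tends to $1$. Letting $\theta\uparrow1$ and $r\uparrow\inf_F\Phi$ gives
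$$\limsup_n v_n^{-1}\log\mathbb P(\mu_C\in F)\le-\inf_F\Phi.$$

**Lower bound.** Let $U\subset\mathcal P(\mathbb R)$ be open, and let $\inf_U\Phi<r<\infty$. Then $U$ meets $K_r$, so there is a Hermitian $H$, of some size $q$, with $I(H)\le r$ and $\mu_H\in U$.

Let $H^{(n)}$ be the $n\times n$ block diagonal matrix made of $\lfloor n/q\rfloor$ copies of $H$ followed by zeros. Then $\mu_{H^{(n)}}\to\mu_H$. Choose $\varepsilon>0$ so small that $U$ contains the ball of radius $2\varepsilon\sqrt q$ around $\mu_H$, and every nonzero entry of $H$ has modulus at least $2\varepsilon$. Consider the event
$$|X_{ij}/\sqrt n-H^{(n)}_{ij}|<\varepsilon\ \text{ wherever }H^{(n)}_{ij}\ne0,\qquad Z_{ij}=0\ \text{ elsewhere}.$$
For large $n$, the entries $X_{ij}$ of the first kind exceed $L$ in modulus, so they are retained in $C$. There are at most $q$ of them per row. On this event Lemma 4 gives $d(\mu_C,\mu_{H^{(n)}})\le\varepsilon\sqrt q$, and hence $\mu_C\in U$ for large $n$. By independence, (7), and (1) with $t=\sqrt n$,
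$$\mathbb P(\mu_C\in U)\ge(1-p_n)^{n^2}\prod_{\substack{i\le j\le q\\H_{ij}\ne0}}\mathbb P\big(|X_{ij}/\sqrt n-H_{ij}|<\varepsilon\big)^{\lfloor n/q\rfloor}\ge e^{-(r+o(1))v_n}.$$
Let $r\downarrow\inf_U\Phi$. $\square$

**Proof of Theorems 1 and 2.** The map $\nu\mapsto\sigma\boxplus\nu$ is continuous and injective. By Proposition 7 and the contraction principle, $\sigma\boxplus\mu_C$ satisfies the LDP with good rate function $J$. Proposition 6 transfers this LDP to $\mu_{X/\sqrt n}$. This proves Theorem 2, and Theorem 1 follows by Lemma 3. $\square$

## 5. The rate function

This section is not needed for the LDP. Assume the hypotheses of Theorem 1. Let $S_b\subset\{-1,1\}$ be the support of the measure $\vartheta$ of $X_{11}$, with $S_b=\emptyset$ if $b=\infty$. We write $x_\pm=\max(\pm x,0)$ and use the convention $\infty\cdot0=0$.

**Theorem 8.** *Let $\alpha\in(0,2)$ and $\nu\in\mathcal P(\mathbb R)$.*

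*(i) $\Phi(\nu)\ge\min(a/2,b)\,m_\alpha(\nu)$.*

*(ii) If $\nu$ is carried by $\{0\}\cup\{x:\operatorname{sign}x\in S_b\}$, then $\Phi(\nu)\le b\,m_\alpha(\nu)$. If $\nu$ is symmetric, then $\Phi(\nu)\le\frac a2m_\alpha(\nu)$.*

*(iii) If $-1\notin S_b$ and $\nu$ is symmetric, then $\Phi(\nu)=\frac a2m_\alpha(\nu)$.*

*(iv) If $-1\notin S_b$ and $\int x_+\,d\nu<\int x_-\,d\nu\le\infty$, then $\Phi(\nu)=\infty$.*

Parts (i) and (ii) give Theorems 1.2 and 1.3(a) of [4], by the same constructions. Parts (iii) and (iv) give Theorem 1.3(b) and (c) of [4], which were proved there for $\alpha>1$ and conjectured for all $\alpha\in(0,2)$.

*Proof.* We begin with (ii). We may assume that $\nu\ne\delta_0$ and that the claimed bound is finite. By the law of large numbers, there are $x_1,x_2,\dots\in\operatorname{supp}\nu$ whose empirical measures converge to $\nu$ together with their $\alpha$th moments. For the first bound, use the matrices $\operatorname{diag}(x_1,\dots,x_k)$ in (2). For the second, fix $\omega$ in the support of the measure $\vartheta$ of $X_{12}$, and use
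$$\bigoplus_{j\le k}|x_j|\begin{pmatrix}0&\omega\\\bar\omega&0\end{pmatrix}.$$

For the other parts, suppose $\Phi(\nu)<r<\infty$. Choose $H_k$ with $I(H_k)\le r$ and $\mu_{H_k}\to\nu$. Integrals of nonnegative continuous functions are lower semicontinuous under weak convergence. In the lower bounds below, an infinite $a$ or $b$ can be replaced by an arbitrarily large constant.

(i) By (8), $I(H_k)\ge\min(a/2,b)\,m_\alpha(\mu_{H_k})$. Let $k\to\infty$ and $r\downarrow\Phi(\nu)$.

In (iii) and (iv), every matrix of finite cost has a nonnegative diagonal.

(iii) By (ii), it suffices to show that $r\ge\frac a2m_\alpha(\nu)$.

First let $\alpha>1$, and let $D_k$ be the diagonal part of $H_k$. By (8) and uniform integrability, the normalized trace of $D_k$ tends to $\int x\,d\nu=0$. Since $D_k\ge0$, Lemma 4 with $p=1$ shows that $\mu_{H_k-D_k}\to\nu$. By (8), $r\ge I(H_k-D_k)\ge\frac a2m_\alpha(\mu_{H_k-D_k})$. Let $k\to\infty$.

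Now let $\alpha\le1$, and write $H=H_k$. For $i<j$, the matrix $H_{ij}e_ie_j^*+H_{ji}e_je_i^*$ has eigenvalues $\pm|H_{ij}|$, the rest being zero. It is therefore at least $-u_{ij}u_{ij}^*$ for some vector with $\|u_{ij}\|^2=|H_{ij}|$. Let $B$ be the matrix with columns $u_{ij}$. Since the diagonal of $H$ is nonnegative, $H\ge-BB^*$. The min–max principle, followed by Jensen's inequality as in (8), gives
$$\operatorname{Tr}(H_-)^\alpha\le\operatorname{Tr}(BB^*)^\alpha=\operatorname{Tr}(B^*B)^\alpha\le\sum_{i<j}\|u_{ij}\|^{2\alpha}=\sum_{i<j}|H_{ij}|^\alpha.$$
Hence $r\ge a\int x_-^\alpha\,d\mu_{H_k}$. In the limit, $r\ge a\int x_-^\alpha\,d\nu=\frac a2m_\alpha(\nu)$.

(iv) Let $H=H_k$ have size $q$, and fix $T>0$. Delete the rows and columns $j$ with $\|He_j\|>T$. By (8), their proportion is at most $\eta_T=2r/(\gamma T^\alpha)$. The remaining matrix $H'$ has $\operatorname{Tr}H'\ge0$ and $\operatorname{Tr}(H')^2\le qT^2$.

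Let $\mu'$ give mass $1/q$ to each eigenvalue of $H'$. By Cauchy interlacing and Chebyshev's inequality, for $x>0$,
$$\mu'(-\infty,-x)\ge\mu_H(-\infty,-x)-\eta_T,\qquad\mu'(x,\infty)\le\min\big(\mu_H(x,\infty),T^2/x^2\big).$$
Since $\int x_-\,d\mu'\le\int x_+\,d\mu'$, we obtain
$$\int_0^\infty\big(\mu_H(-\infty,-x)-\eta_T\big)_+dx\le\int_0^\infty\min\big(\mu_H(x,\infty),T^2/x^2\big)\,dx.$$
Let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. Then let $T\to\infty$. By monotone convergence, $\int x_-\,d\nu\le\int x_+\,d\nu$ whenever $\Phi(\nu)<\infty$. This proves (iv). $\square$
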